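\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{stheo}[subsubsection]{Theorem}
\newtheorem{sprop}[subsubsection]{Proposition}
\newtheorem{slem}[subsubsection]{Lemma}
\newtheorem{scor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{sdefi}[subsubsection]{Definition}
\newtheorem{srem}[subsubsection]{Remark}

\newcommand{\Top}{\mathrm{top}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\cO}{\mathcal{O}}
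\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{Principal bundles over topologically admissible fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $f:X\to Y$ be a torsor under an algebraic group $G$ over an admissible valued field $K$. Gabber, Gille and Moret-Bailly proved that $X(K)$ is a principal bundle over a locally closed subset $I$ of $Y(K)$. We determine exactly the topologically henselian fields over which this holds; they include $k(\!(t_1,\dots,t_n)\!)$. We extend the theorem to all \'etale locally constant groups, and we show that $I$ is closed as soon as one maximal torus of $G$ is defined over $K$. We give two necessary and sufficient conditions for closedness. Finally, over an admissible valued field, we prove a version for arbitrary morphisms, after a finite partition of the image.

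\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Notation}\label{notation}
Let $K$ be a Hausdorff topological field. For a $K$-space $X$ (see \ref{conventions}), we write $X_\Top$ for $X(K)$ with its natural topology \cite[3.1, 3.2]{GGM}. The field is \emph{topologically henselian} if \'etale morphisms of $K$-varieties induce local homeomorphisms.

\begin{sdefi}\label{def:adm}
The field $K$ is \emph{topologically admissible} if it is topologically henselian and, when its characteristic is $p>0$, satisfies the following condition.
\begin{itemize}
\item[(F)] For all $a_1,\dots,a_n\in K$ linearly independent over $K^p$, the map
\[\varphi_a:K^n\to K,\qquad x\mapsto \textstyle\sum_i a_ix_i^p,\]
is a homeomorphism onto its image.
\end{itemize}
\end{sdefi}

A henselian valued field is topologically admissible if and only if it is \emph{admissible} in the sense of \cite{GGM}, meaning that its completion $\widehat K$ is separable over $K$ (\ref{lem:valued}). There are many other examples, such as the fraction field of any excellent henselian local domain (\ref{ex:fields}).

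Let $G$ be an algebraic $K$-group and $G^\natural$ its largest smooth subgroup. We say that $G$ \emph{has a maximal torus} if it contains a $K$-torus that is maximal in $G_{\ol K}$. Smooth groups have this property \cite[C.4.4]{CGP}. Hence so do the groups satisfying Gabber's condition
\begin{itemize}
\item[$(*)$] every torus of $G_{\ol K}$ lies in $(G^\natural)_{\ol K}$.
\end{itemize}
The converse is false (\ref{ex:tori}). An \emph{\'etale form} of $G$ over a $K$-space $Y$ is a $Y$-group $\FG$ that is isomorphic to $G_Y$ locally for the \'etale topology.

Our main result is as follows.

\begin{theo}\label{main}
Let $K$ be a topologically admissible field, $G$ an algebraic $K$-group and $\FG$ an \'etale form of $G$ over a $K$-space $Y$. Let $f:X\to Y$ be a $\FG$-torsor and let $I\subset Y_\Top$ be the image of $f_\Top$.
\begin{itemize}
\item[\rm(1)] The set $I$ is
\begin{itemize}
\item[\rm(a)] locally closed;
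\item[\rm(b)] open and closed if $G$ is smooth or $K$ is perfect;
\item[\rm(c)] closed if $G$ has a maximal torus.
\end{itemize}
\item[\rm(2)] The map $X_\Top\to I$ is open.
\item[\rm(3)] If $Y$ is locally separated, this map has a continuous local section through every point of $X_\Top$, and is a principal bundle under $\FG_\Top|_I$.
\end{itemize}
\end{theo}

Gabber, Gille and Moret-Bailly \cite[1.2]{GGM} prove this for an admissible valued field and a constant group, with $(*)$ as the hypothesis of (1)(c). They raise the question of locally constant groups in \cite[7.4]{GGM}, and treat the \'etale forms that come from a torsor under a smooth group acting on $G$.

\subsection{Optimality}
Among topologically henselian fields, condition (F) is necessary. Indeed $\varphi_a:\GG_a^n\to\GG_a$ is a torsor under its kernel and is injective on $K$-points, so assertion (2) for these torsors is (F). Also, \'etale forms cannot be replaced by fppf forms, even inner ones (\ref{ex:fppf}).

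As for (1)(c), say that $G$ \emph{has closed images} over $K$ if $I$ is closed for every $G$-torsor over a $K$-variety. The next result identifies the weakest hypothesis on $G_{\ol K}$ that guarantees this over all finite extensions of $K$. These extensions carry the product topology.

\begin{stheo}\label{th:geom}
Let $K$ be topologically admissible, imperfect and not discrete, and let $G$ be an algebraic $K$-group. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The subgroup of $G_{\ol K}$ generated by its tori is normal in $G_{\ol K}$.
\item[\rm(ii)] For every finite extension $L\subset\ol K$ of $K$, every $L$-group $G'$ with $G'_{\ol K}\cong G_{\ol K}$ has closed images over $L$.
\item[\rm(iii)] Every such $G'$ has a maximal torus.
\item[\rm(iv)] Every such $G'$ satisfies $(*)$.
\end{itemize}
\end{stheo}

For a single group, the exact condition is of Grothendieck--Serre type.

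\begin{stheo}\label{th:val}
For an algebraic group $G$ over any field $k$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $G_K$ has closed images over every admissible valued field $K$ that is a separable extension of $k$.
\item[\rm(ii)] For every valuation ring $V\supset k$ whose residue field $\kappa$ is separable over $k$, and every generically trivial $G$-torsor $E$ over $V$, we have $E(\kappa_s)\neq\emptyset$.
\end{itemize}
\end{stheo}

We do not obtain a structural criterion for one group over one field. That problem contains the problem of deciding which rational orbits are closed in an arbitrary representation of a smooth affine group, and a maximal torus is not necessary there (\ref{ex:tori}).

If one allows a finite partition of the image, the group can be dispensed with.

\begin{theo}\label{th:morph}
Let $K$ be an admissible valued field, or a topologically admissible field that has characteristic $0$ or satisfies $[K:K^p]<\infty$. Let $f:X\to Y$ be any morphism of $K$-spaces. Then the image of $f_\Top$ is a finite disjoint union of locally closed subsets $S_j$ of $Y_\Top$ such that each map $f_\Top^{-1}(S_j)\to S_j$ has a continuous local section through every point of its source. In particular these maps are open.
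\end{theo}

Thus a torsor under any $Y$-group of finite type, with $Y$ locally separated, induces a principal bundle over each $S_j$.

\subsection{Plan of the proof}
Suppose that $G$ is not smooth. Choose a finite purely inseparable extension $K'/K$ such that $H'=(G_{K'})_\red$ is smooth, and put $G_1=G\cap\Res_{K'/K}(H')$. This proper subgroup comes from \cite[5.4]{GGM}, where it is the inductive step in Gabber's compactification of $G/G^\natural$. We use it directly. For a constant group, $f$ factors as
\[X\longrightarrow X/G_1\xrightarrow{\ j\ }\Res_{Y_{K'}/Y}(X_{K'}/H')\xrightarrow{\ r\ }Y .\]
Here $j$ is an immersion, closed if $G$ has a maximal torus, and (F) makes $r_\Top$ a closed embedding. By induction we reach a smooth group. Neither compactifications nor Greenberg's theorem are needed, which is why the valuation can be dropped.

For forms of a smooth group, the difficulty is to prove that $I$ is closed, since $\ul{\mathrm{Aut}}\,G$ need be neither representable nor smooth. We show that, modulo the split unipotent radical, such a form is constant on a pointed \'etale neighbourhood of each rational point of a geometrically reduced base. This uses a theorem of Rosengarten \cite{Ro}.

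\subsection{Application to orbits}
Let $K$ be topologically admissible, let an algebraic $K$-group $H$ act on a $K$-variety $S$, and let $s\in S(K)$ have stabilizer $G$. Apply Theorem \ref{main} to $H\to H/G$. The orbit $H(K)s$ is then locally closed in $S_\Top$, and $H_\Top\to H(K)s$ is a principal $G_\Top$-bundle. If $s$ is fixed by a maximal torus of $H$, this orbit is closed in the space of $K$-points of the algebraic orbit.

\subsection{Plan of the article}
Section \ref{sec:groups} contains the group theory. Section \ref{sec:fields} deals with topologically admissible fields and with smooth groups. Theorem \ref{main} is proved in \S\,\ref{sec:proof}, the two criteria in \S\,\ref{sec:closed}, and Theorem \ref{th:morph} in \S\,\ref{sec:morph}. Section \ref{sec:ex} gives examples and an application to the Grothendieck--Serre problem.

\begin{srem}
Axioms close to \ref{def:adm} are used by \v Cesnavi\v cius \cite{Ce} to study the topology of $\mathrm H^1(K,G)$. Condition $(*)$ is also the hypothesis in the Grothendieck--Serre theorems for non-smooth groups of \cite{FG} and \cite{BCS}; we weaken it in \ref{cor:GS}. Over local fields, the constructibility of the image in \ref{th:morph} goes back to Bernstein and Zelevinsky \cite{BZ}. Our proof of \ref{th:morph} uses the Lambda closure of Deveney and Mordeson, which Anscombe \cite{An} applied to a local description of existentially definable sets in henselian fields.
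\end{srem}

\subsection{Conventions}\label{conventions}
Over a field $k$, varieties are schemes of finite type, algebraic groups are group schemes of finite type, and $k$-spaces are quasi-separated algebraic spaces of finite type. Torsors are right fppf torsors. We write $k_s\subset\ol k$ for separable and algebraic closures and $\Res$ for Weil restriction. An \emph{embedding} of topological spaces is a homeomorphism onto a subspace. In references to \cite{GGM}, the introduction is counted as \S\,1.

\section{Algebraic groups and their forms: reminders and complements}\label{sec:groups}

In this section $k$ is any field and $G$ is an algebraic $k$-group.

\subsection{Canonical subgroups}\label{canonical}
Call a closed subgroup $H\subset G$ \emph{canonical} if, for every geometrically reduced $k$-variety $S$, all automorphisms of the $S$-group $G_S$ preserve $H_S$. By descent, an \'etale form $\FG$ of $G$ over a geometrically reduced $k$-space then contains a corresponding form $\FH$ of $H$. A smooth subgroup $H$ that is stable under the automorphisms of $G_{k_s}$ is canonical, because $k_s$-points are schematically dense in $(H\times S)_{k_s}$.

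Suppose $G$ smooth. We shall use the following normal subgroups, whose formation commutes with extension to $k_s$ and which are therefore canonical:
\begin{itemize}
\item the largest smooth connected affine subgroup $G^\lin$;
\item the subgroup $G_t\subset G^\lin$ generated by the $k$-tori, whose formation commutes with every field extension \cite[A.2.11]{CGP};
\item the split unipotent radical $R_{us}(G)$, that is, the maximal split subgroup of the $k$-unipotent radical of $G^\lin$ \cite[B.3.4]{CGP}.
\end{itemize}
The quotient $G/R_{us}(G)$ has trivial split unipotent radical.

\subsection{D\'evissage of a non-smooth group}\label{devissage}
Suppose $G$ is not smooth, so that $k$ has characteristic $p>0$. Choose a finite purely inseparable extension $k'/k$ such that $H'=(G_{k'})_\red$ is a smooth subgroup. The quotient $Q=G_{k'}/H'$ is finite and local, with residue field $k'$. The group $G$ acts on the affine variety $W=\Res_{k'/k}(Q)$. Let $s\in W(k)$ be the origin and $G_1$ its stabilizer. For a $k$-scheme $S$ we have
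\begin{equation}\label{eq:G1}
G_1(S)=\{g\in G(S)\mid g_{k'}\in H'(S_{k'})\}.
\end{equation}

\begin{slem}\label{lem:G1}
The subgroup $G_1$ is canonical, contains $G^\natural$, and is different from $G$. The orbit morphism $G/G_1\to W$ is an immersion. It is a closed immersion if $G$ has a maximal torus.
\end{slem}

\begin{proof}
If $S$ is geometrically reduced, $H'\times_{k'}S_{k'}$ is the reduced subscheme of $G_{k'}\times_{k'}S_{k'}$, so every automorphism preserves it. By \eqref{eq:G1}, $G_1$ is canonical. The same formula shows that $G_1$ contains every smooth subgroup, and that $G_1=G$ would force $H'=G_{k'}$. Orbit morphisms are immersions \cite[III.3.5.2]{DG}.

Let $T$ be a maximal torus of $G$. It is smooth, so it fixes $s$. We now use a classical argument (cf. \cite[2.13]{St}). Put $\Gamma=(G_{\ol k})_\red$, and let $B=UT_{\ol k}$ be a Borel subgroup of $\Gamma^\lin$, with unipotent radical $U$. Orbits of unipotent groups in affine varieties are closed \cite[XVII.5.7.3]{SGA3}, so $Bs=Us$ is closed in $W_{\ol k}$. By Chevalley's structure theorem, $\Gamma/B$ is proper. Hence $\Gamma s=\Gamma\cdot Bs$ is closed.
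\end{proof}

Let $Y$ be a geometrically reduced affine variety, $\FG$ an \'etale form of $G$ over $Y$, and $X$ a $\FG$-torsor. We have the subgroups $\FG_1\subset\FG$ and $\FH'\subset\FG_{k'}$ corresponding to $G_1$ and $H'$. Put
\[P=X_{k'}/\FH',\qquad \cW=\Res_{Y_{k'}/Y}(P)=\Res_{k'/k}(P)\times_{\Res_{k'/k}(Y_{k'})}Y .\]

\begin{slem}\label{lem:rel}
The space $P$ is finite locally free over $Y_{k'}$, and $\cO(P)^q\subset\cO(Y_{k'})$ for some power $q$ of $p$. There is a $Y$-immersion $X/\FG_1\to\cW$, which is closed if $G$ has a maximal torus. When $\FG=G_Y$, the same holds for any affine $k$-scheme $Y$.
\end{slem}

\begin{proof}
By adjunction, the projection $X_{k'}\to P$ gives a $\FG_1$-invariant morphism $X\to\cW$. The assertions are fppf local on $Y$, so we may assume that $\FG$ is constant and $X$ is trivial. Then $P=Y\times_kQ$, and it suffices to take $q$ such that the $q$-th power of the maximal ideal of $\cO(Q)$ vanishes. The morphism $X/\FG_1\to\cW$ is the base change of $G/G_1\to W$, so \ref{lem:G1} applies.
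\end{proof}

\subsection{Forms of smooth groups}

We use the following theorem of Rosengarten \cite{Ro}. Let $Z$ be a geometrically reduced $k$-variety and $C$ a solvable algebraic $k$-group with no subgroup isomorphic to $\GG_a$. Then the functor $\ul{\mathrm{Mor}}(Z,C)$ has a subfunctor $\ul{\mathrm{Mor}}(Z,C)^+$ that is represented by a smooth $k$-group scheme and has the same points on all geometrically reduced $k$-schemes.

\begin{slem}\label{lem:aut}
Suppose that $G$ is smooth and $R_{us}(G)=1$. Let $T$ be a maximal torus and $N$ its normalizer. There is a smooth $k$-group scheme $\cA$ such that, functorially for $S$ geometrically reduced and locally of finite type, $\cA(S)$ is the group of automorphisms of $G_S$ inducing the identity on $T_S$ and on $(N/N^\circ)_S$.
\end{slem}

\begin{proof}
The group $N$ is smooth and $N^\circ$ centralizes $T$. Over $\ol k$, the group $N^\circ$ is thus an extension of an abelian variety by a nilpotent group, so it is solvable. It contains no $\GG_a$. Indeed, such a subgroup would lie in $G^\lin$. Its image in the maximal pseudo-reductive quotient would lie in a Cartan subgroup, which is commutative and pseudo-reductive \cite[1.2.4]{CGP}; so this image would be trivial. The subgroup would then lie in the $k$-unipotent radical, hence in $R_{us}(G)$.

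By conjugacy of maximal tori, $G=G_tN$. So there are $k$-tori $T_1,\dots,T_m$ such that the multiplication $T_1\times\dots\times T_m\times N\to G$ is dominant. It is faithfully flat over a dense open subset of $G$; let $D$ be the preimage of this subset. Multiplication gives a faithfully flat morphism $\mu:D\times D\to G$. By \cite[XI.4.2]{SGA3} and Rosengarten's theorem,
\[M=\prod_i\ul{\mathrm{Hom}}(T_i,G_t)\times\ul{\mathrm{Mor}}(N,N^\circ)^+\]
is a scheme locally of finite type. A point $((\phi_i),\psi)\in M(S)$ defines a morphism
\[\delta:D_S\to G_S,\qquad (t_1,\dots,t_m,n)\mapsto\phi_1(t_1)\cdots\phi_m(t_m)\,\psi(n)n .\]
Impose the following conditions in turn:
\begin{itemize}
\item the morphism $(d,d')\mapsto\delta(d)\delta(d')$ descends along $\mu$ to a morphism $\alpha:G_S\to G_S$;
\item $\alpha$ is a homomorphism;
\item $\alpha$ restricts to $\phi_i$ on $T_i$, to $n\mapsto\psi(n)n$ on $N$, and to the identity on $T$.
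\end{itemize}
Each condition is the equality of two morphisms $Z_S\to G_S$ for a $k$-variety $Z$, so it is a closed condition on $S$ \cite[VIII.6]{SGA3}. We obtain a closed subscheme $M_1\subset M$. The pairs of mutually inverse $\alpha$ form a closed subscheme $M_2\subset M_1\times M_1$.

Since $G_t$ is canonical, $M_2(S)$ is the required group when $S$ is geometrically reduced. Let $\cA$ be the largest geometrically reduced closed subscheme of $M_2$ \cite[C.4.1]{CGP}. It represents our group functor on geometrically reduced schemes locally of finite type. This category is stable under products, so $\cA$ is a group scheme. Being geometrically reduced, it is smooth.
\end{proof}

\begin{sprop}\label{prop:const}
Suppose that $G$ is smooth and $R_{us}(G)=1$. Let $\FG$ be an \'etale form of $G$ over a geometrically reduced variety $Y$, and let $y\in Y(k)$. There is an \'etale morphism $Y'\to Y$, with a $k$-point above $y$, such that $\FG_{Y'}\cong\FG_y\times_kY'$.
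\end{sprop}

\begin{proof}
The groups $G$ and $\FG_y$ become isomorphic over $k_s$, so we may take $G=\FG_y$. Let $A$ be the henselization of $\cO_{Y,y}$. It suffices to prove that $\FG_A\cong G_A$. There are a finite Galois extension $l/k$ and an isomorphism $\theta:G_{A'}\to\FG_{A'}$, where $A'=A\otimes_kl$. After composing with an automorphism of $G_l$, we may assume that $\theta$ is the identity at the closed point.

Let $T$, $N$ and $\cA$ be as in \ref{lem:aut}. The group $\FG_t$ is smooth and affine over $Y$. By \cite[XI.4.2]{SGA3} and Hensel's lemma, the inclusion of $T$ lifts to a homomorphism $\iota:T_A\to(\FG_t)_A$. The transporter from $\theta|_T$ to $\iota$ is smooth over $A'$ \cite[XI.5.2]{SGA3}. So, after conjugating $\theta$ by an element of $\FG_t(A')$ that reduces to $1$, we may assume that $\theta|_T=\iota$.

Now consider the cocycle $c_\sigma=\theta^{-1}\circ{}^\sigma\theta$, for $\sigma\in\mathrm{Gal}(l/k)$. Each $c_\sigma$ fixes $T$ pointwise. It is the identity at the closed point, so it acts trivially on the \'etale group $N/N^\circ$. Since $A'$ is a filtered colimit of geometrically reduced $k$-algebras of finite type, $c$ is a cocycle with values in $\cA^\circ(A')$. The corresponding $\cA^\circ$-torsor over $A$ is smooth and has trivial special fibre. By Hensel's lemma it is trivial. Thus $c$ is a coboundary, and $\FG_A\cong G_A$.
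\end{proof}

\section{Topologically admissible fields; the case of a smooth group}\label{sec:fields}

\subsection{Generalities}
We give a finite extension $L$ of $K$ the product topology defined by any basis. It is a Hausdorff topological field, and for an affine $L$-variety $Z$ the bijection $Z(L)=\Res_{L/K}(Z)(K)$ is a homeomorphism. Weil restriction preserves \'etale morphisms, so $L$ is topologically henselian if $K$ is.

\begin{slem}\label{lem:F}
Suppose that $K$ has characteristic $p>0$ and satisfies {\rm(F)}. Every injective $p$-linear map $u:K^n\to K^m$ is a closed embedding. Consequently every finite extension $L$ satisfies {\rm(F)}, and its Frobenius endomorphism is a closed embedding.
\end{slem}

\begin{proof}
First, the maps $\varphi_a$ of (F) have closed image. If $b$ is not in the image, the family $(a,b)$ is independent over $K^p$, so $\varphi_{(a,b)}$ is an embedding. As $(0,1)$ is not in the closure of $K^n\times\{0\}$, the element $b$ is not in the closure of $\varphi_a(K^n)$.

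Write $u(x)_j=\sum_ic_{ij}x_i^p$. Choose a basis $(a_l)$ of the $K^p$-span of the $c_{ij}$, and write $c_{ij}=\sum_la_ld_{ijl}^p$. Then $u$ is the linear map $x\mapsto(\sum_id_{ijl}x_i)_{j,l}$ followed by a product of $m$ copies of $\varphi_a$. The linear map is injective, so both maps are closed embeddings. The last assertion follows by viewing $L$-vector spaces as $K$-vector spaces.
\end{proof}

\begin{slem}\label{lem:valued}
A henselian valued field is topologically admissible if and only if it is admissible.
\end{slem}

\begin{proof}
It is topologically henselian by \cite[3.1.4]{GGM}, and we may assume that its characteristic is $p>0$. Suppose $K$ admissible and put $L=K(a_1^{1/p},\dots,a_n^{1/p})$. By \cite[4.1.1]{GGM}, the valuation topology of $L$ is the product topology, and the Frobenius of $L$ is closed. Since $\varphi_a(x)=(\sum a_i^{1/p}x_i)^p$, condition (F) follows.

Conversely, assume (F) and let $\sum a_ix_i^p=0$ with $x\in\widehat K^n$. If $x'\in K^n$ tends to $x$, then $\varphi_a(x')$ tends to $0$, hence so does $x'$. Thus $x=0$, and $\widehat K/K$ is separable.
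\end{proof}

Over a topologically henselian field we shall use the following facts about $K$-spaces \cite[3.2.3, 3.2.5, 3.2.8, 3.2.7]{GGM}.
\begin{itemize}
\item[(T1)] Immersions induce locally closed embeddings, and closed immersions induce closed embeddings.
\item[(T2)] Every $K$-space has an \'etale cover by an affine variety that is surjective on $K$-points.
\item[(T3)] A smooth morphism induces an open map. If its target is locally separated, this map has a continuous local section through every point.
\item[(T4)] The functor $X\mapsto X_\Top$ commutes with fibre products over a locally separated space.
\end{itemize}
By (T4), a continuous section of $f_\Top$ over $S\subset I$ gives an equivariant homeomorphism $\FG_\Top|_S\to X_\Top|_S$. So in \ref{main}\,(3) only the existence of sections needs proof.

\subsection{Torsors under a form of a smooth group}

\begin{sprop}\label{prop:smooth}
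If $G$ is smooth, Theorem {\rm\ref{main}} holds over every topologically henselian field.
\end{sprop}

\begin{proof}
The morphism $f$ is smooth, so (T3) gives everything except that $I$ is closed. To prove this we may assume $Y$ affine, by (T2) and (T3). We may then replace $Y$ by the reduced Zariski closure of $Y(K)$, which is geometrically reduced.

Let $\mathfrak R\subset\FG$ correspond to $R_{us}(G)$. Its fibres at rational points are split over $K_s$, hence over $K$ \cite[B.3.4]{CGP}, so all their torsors are trivial. Therefore $X(K)\to(X/\mathfrak R)(K)$ is surjective, and we may assume that $R_{us}(G)=1$.

Let $y\in Y(K)\smallsetminus I$, and choose $Y'\to Y$ as in \ref{prop:const}. For a constant smooth group the image is closed \cite[3.4.1]{GGM}. So the complement of the preimage of $I$ is open in $Y'_\Top$. Its image in $Y_\Top$ is an open neighbourhood of $y$ that does not meet $I$.
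\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Put $J=\{y\in Y(K)\mid X_y(K_s)\neq\emptyset\}$. Along with the theorem we prove the following assertion, which is needed in \S\,\ref{sec:closed}:
\begin{itemize}
\item[(4)] \emph{$I$ is closed in $J$.}
\end{itemize}
If $G$ is smooth, all assertions follow from \ref{prop:smooth}. Otherwise we use the notation of \ref{devissage}, with $k=K$ and $k'=K'$. By noetherian induction on the closed subgroups of $G$, we may assume that (1)--(4) hold for all \'etale forms of $G_1$ over all $K$-spaces.

Replacing $Y$ by the reduced closure of $Y(K)$ does not change $f_\Top$, so we may assume $Y$ geometrically reduced. Then $\FG_1$ is defined, and $f$ factors as
\[X\xrightarrow{\ f_1\ }Z=X/\FG_1\xrightarrow{\ h\ }Y .\]
Locally for the fppf topology, $h$ is the projection $Y\times G/G_1\to Y$. So $Z$ is a $K$-space by Artin's theorem, and $h$ is separated. In particular $Z$ is locally separated if $Y$ is. The morphism $f_1$ is a torsor under an \'etale form of $G_1$.

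\begin{lem}\label{key}
The map $h_\Top$ is a locally closed embedding. It is closed if $G$ has a maximal torus, and bijective if $K$ is perfect.
\end{lem}

\begin{proof}
Suppose first that $Y$ is affine, and let $P$, $\cW$ and $q$ be as in \ref{lem:rel}. Choose generators $b_1,\dots,b_m$ of the $\cO(Y_{K'})$-algebra $\cO(P)$, and put $c_i=b_i^q\in\cO(Y_{K'})$. Then $P(K')$ is a closed subspace of
\[\{(y,\beta)\in Y(K')\times K'^m\mid\beta_i^q=c_i(y)\text{ for all }i\}.\]
The projection of this space to $Y(K')$ is a base change of the $q$-th power map of $K'^m$, which is a closed embedding by \ref{lem:F}. So $P(K')\to Y(K')$ is a closed embedding. So is its base change
\[\cW_\Top=P(K')\times_{Y(K')}Y_\Top\longrightarrow Y_\Top .\]
Composing with the immersion $Z\to\cW$ gives the first two assertions.

In general, choose $\pi:Y'\to Y$ as in (T2). Let $\pi':Z'\to Z$ and $h':Z'\to Y'$ be the base changes. Let $C$ and $C'=\pi_\Top^{-1}(C)$ be the images of $h_\Top$ and $h'_\Top$. The map $\pi_\Top$ is open and surjective, so taking preimages under it commutes with closures and detects closed sets. Thus $C$ is locally closed, and it is closed if $C'$ is. If $U\subset Z_\Top$ is open, the affine case gives $h'(\pi'^{-1}(U))=C'\cap\Omega$ with $\Omega$ open in $Y'_\Top$. Then $h(U)=C\cap\pi(\Omega)$ is open in $C$. Finally $h_\Top$ is injective because $h'_\Top$ is.

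If $K$ is perfect, then $G_1=G_\red$. So $h$ is finite, radicial and surjective, and hence bijective on $K$-points.
\end{proof}

Let $I_1\subset J_1\subset Z_\Top$ be the sets attached to $f_1$. Clearly $h(I_1)=I$ and $h(J_1)\subset J$. If $y\in J$, the fibre $Z_y$ has a $K_s$-point. It has only one, since $Z_y\subset\cW_y$ and $P_y$ has at most one point with values in the field $K'\otimes_KK_s$. By Galois descent this point is rational. Hence $h(J_1)=J$.

By \ref{key}, $h_\Top$ identifies $Z_\Top$ with a locally closed subspace of $Y_\Top$, and identifies $(f_1)_\Top$, $I_1$, $J_1$ with $f_\Top$, $I$, $J$. Assertions (1)(a), (1)(b), (2), (3) and (4) now follow from the inductive hypothesis. If $G$ has a maximal torus, it lies in $G^\natural\subset G_1$ and is maximal there. Then $I_1$ is closed in $Z_\Top$, which is closed in $Y_\Top$. This proves (1)(c).\qed

\section{Two criteria for closed images}\label{sec:closed}

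\subsection{Proof of Theorem \ref{th:geom}}
We have seen that (iv) implies (iii). By \ref{lem:F} and \ref{main}, (iii) implies (ii). Put $\Gamma=(G_{\ol K})_\red$, so that (i) says that $\Gamma_t$ is normal in $G_{\ol K}$.

\medskip\noindent\emph{{\rm(i)} implies {\rm(iv)}.}
Condition (i) depends only on $G_{\ol K}$, so it suffices to treat $G$ itself. The subgroup $\Gamma_t$ is Galois stable, so it descends to a normal subgroup $D\subset G_L$ for some finite purely inseparable extension $L/K$. The group $B=G_L/D$ has no nontrivial torus over $\ol K$. Let $\phi:G\to\Res_{L/K}(B)$ be adjoint to the projection. Then $(\ker\phi)_L\subset D$.

Let $S$ be a torus of $G_{\ol K}$. The group $\phi(S(\ol K))$ lies in the kernel of $B(\ol K\otimes_KL)\to B(\ol K)$. This kernel is killed by a power of $p$: the powers of the maximal ideal filter it by subgroups whose successive quotients embed in $\ol K$-vector spaces. Since $S(\ol K)$ is divisible and $S$ is reduced, $\phi$ kills $S$. Thus $(\ker\phi)_L=D$. So $\ker\phi$ is a smooth $K$-subgroup containing all tori of $G_{\ol K}$, which is $(*)$.

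\medskip
For the remaining implication we use the subgroups $U_H(\lambda)$ and $Z_H(\lambda)$ attached to a cocharacter $\lambda$ of an affine algebraic group $H$. The first consists of the points $u$ with $\lim_{t\to0}\lambda(t)u\lambda(t)^{-1}=1$, and the second is the centralizer of $\lambda$. The multiplication $U_H(-\lambda)\times Z_H(\lambda)\times U_H(\lambda)\to H$ is an open immersion, and $U_H(\lambda)$ is smooth and connected if $H$ is smooth \cite[2.1.8, 2.1.12]{CGP}.

Apply Chevalley's theorem to the quotient of $G_{\ol K}^\circ$ by a large Frobenius kernel. We get a connected affine normal subgroup $H\subset G^\circ_{\ol K}$ whose quotient is an abelian variety. Then $\Gamma_t\subset H$ and $G_{\ol K}=H\cdot\Gamma$.

\begin{slem}\label{lem:dyn}
If $U_H(\lambda)\subset\Gamma$ for every cocharacter $\lambda$ of $H$, then {\rm(i)} holds.
\end{slem}

\begin{proof}
Let $T$ be a maximal torus of $H$, and let $\lambda$ be a cocharacter of $T$ with $Z_H(\lambda)=Z_H(T)$. Put $U^\pm=U_H(\pm\lambda)$. As $\lambda$ acts trivially on $\Gamma/\Gamma_t$, the groups $U^\pm$ have trivial image there. So $U^\pm=U_{\Gamma_t}(\pm\lambda)$, and these groups are smooth and connected.

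The subgroup $D\subset\Gamma_t$ generated by $T$, $U^+$ and $U^-$ is normalized by $U^\pm$ and by $Z_H(T)$. Its normalizer in $H$ thus contains an open neighbourhood of $1$, so it is $H$. By conjugacy of maximal tori, $D=\Gamma_t$. Hence $\Gamma_t$ is normalized by $H$ and by $\Gamma$.
\end{proof}

\noindent\emph{{\rm(ii)} implies {\rm(i)}.}
Suppose that (i) fails. Choose $\lambda$ such that $U=U_H(\lambda)$ is not contained in $\Gamma$, and put $U'=U\cap\Gamma$. Embed $H$ in $\GL_n$ and put $\widetilde U=U_{\GL_n}(\lambda)$. All these objects descend to a finite extension $L$ of $K$, over which we now work. The morphism
\[\rho:\widetilde U/U'\to\widetilde U/U\]
of smooth geometrically connected varieties is finite and radicial of degree $>1$.

We claim that $\rho$ is not surjective on $L_s$-points. Let $E'/E$ be the extension of function fields over $L_s$, and choose $g\in E'\smallsetminus E$ with $e=g^p\in E$. Suppose that $de=0$ in $\Omega_{E/L_s}$. Then $e=\sum_{i\ge0}a_ie_i^p$ with $e_i\in E$, where the $a_i\in L_s$ are independent over $L_s^p$ and $a_0=1$. As $E'/L_s$ is separable, this gives $g=e_0$, a contradiction. So $e$ defines a smooth morphism $O\to\Aa^1$ on a dense open set $O$, and we may assume that $g$ is regular on $\rho^{-1}(O)$. The set $e(O(L_s))$ has finite complement in $L_s$. Since $L_s$ is imperfect, $e(y)$ is not a $p$-th power for some $y\in O(L_s)$. This point does not lift, which proves the claim. Enlarging $L$, we may assume that $y$ is $L$-rational.

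Conjugation by $\lambda$ extends to an action of the multiplicative monoid $\Aa^1$ on $\widetilde U$ that preserves $U$. Hence $t\mapsto t\cdot y$ is a morphism $\Aa^1\to\widetilde U/U$ sending $0$ to the origin. Let $P\to\Aa^1$ be the pullback of the $U$-torsor $\widetilde U\to\widetilde U/U$, and let $X=P\wedge^UG_L$. The fibres of this $G_L$-torsor have the following properties.
\begin{itemize}
\item $X_0$ is trivial.
\item $X_1\cong X_t$ for $t\in L^\times$, by $(u,g)\mapsto(\lambda(t)u\lambda(t)^{-1},\lambda(t)g)$.
\item $X_1$ is not trivial. Indeed $\rho^{-1}(y)=P_1/U'$ is a nonempty closed subscheme of the one-point scheme $X_1/\Gamma$, and it has no rational point.
\end{itemize}
Now $\ul{\mathrm{Isom}}_G(X_1\times\Aa^1,X)\to\Aa^1$ is a torsor under the inner form $G'=\ul{\mathrm{Aut}}_G(X_1)$. Its image on $L$-points is $L^\times$, which is not closed because $L$ is not discrete. So (ii) fails.\qed

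\subsection{Proof of Theorem \ref{th:val}}
Recall that a variety with a point in some separable extension of the ground field has a point in its separable closure.

\medskip\noindent\emph{{\rm(ii)} implies {\rm(i)}.}
Let $X\to Y$ be a $G_K$-torsor, where we may assume $Y$ affine. Let $y_0$ be in the closure of $I$, and choose an ultrafilter on $I$ converging to $y_0$. Let $K^*$ be the corresponding ultrapower of the valued field $K$, and $y\in Y(K^*)$ the tautological point. By (T2) applied to $X$, the point $y$ lifts to $X(K^*)$.

The elements of $K^*$ that are bounded by some element of $K$ form a valuation ring $V\supset K$. Its maximal ideal $\mathfrak m$ consists of the classes of families tending to $0$. So $y\in Y(V)$, and $y$ reduces to $y_0$. In characteristic $p$, if the $a_i\in K$ are independent over $K^p$ and $\sum a_iz_i^p\in\mathfrak m$, then (F) gives $z_i\in\mathfrak m$ for all $i$. Thus $V/\mathfrak m$ is separable over $K$, hence over $k$. By (ii), $y_0\in J$. By assertion (4) of \S\,\ref{sec:proof}, $y_0\in I$.

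\medskip\noindent\emph{{\rm(i)} implies {\rm(ii)}.}
We may assume that $V$ is henselian and is not a field. The torsor $E$ is the pullback of a torsor $X$ over an affine $k$-variety $Y$ along a point $y\in Y(V)$. Let $\bar y\in Y(\kappa)$ be its reduction. Every finitely generated subextension of $\kappa/k$ is separably generated, so it lifts to $V$. Hence $\kappa$ lifts to a suitable ultrapower $V'$ of $V$. The residue field $\kappa'$ of $V'$ is an ultrapower of $\kappa$, so it is a regular extension of $\kappa$. Put $F=\Frac V'$. The points $y$ and $\bar y$ of $Y(V')$ have the same reduction, and $y$ lifts to $X(F)$.

We use Gauss extensions. Let $(D,w)$ be a valued field with $w$ trivial on $\kappa\subset D$, whose residue field $\ol D$ is regular over $\kappa$. Let $M/\kappa$ be a field extension with basis $(e_j)$. Since $\ol D\otimes_\kappa M$ is a domain, $\sum d_j\otimes e_j\mapsto\min w(d_j)$ is a valuation on $D\otimes_\kappa M$, with residue field $\Frac(\ol D\otimes_\kappa M)$. In particular $D\otimes_\kappa M$ is a domain, so $D/\kappa$ is separable.

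Define valued fields $K_n$, with residue fields $\ol{K_n}$ regular over $\kappa$, as follows. Start with $K_0=\kappa$, trivially valued. Give $K_{n+1}=\Frac(F\otimes_\kappa K_n)$ the composite of the two Gauss places
\[K_{n+1}\dashrightarrow\Frac(\kappa'\otimes_\kappa K_n)\dashrightarrow\Frac(\kappa'\otimes_\kappa\ol{K_n}).\]
This extends the valuation of $K_n$. Let $y_{n+1}\in Y(K_{n+1})$ be the image of $y\in Y(F)$. The coordinates of $y_{n+1}-\bar y$ have valuation greater than that of every element of $K_n^\times$.

Let $K$ be the completion of the henselization of $\bigcup K_n$. It is complete and henselian, hence admissible. Its residue field is regular over $\kappa$, so $K$ is separable over $\kappa$ and over $k$. The points $y_n$ lift to $X(K)$ and converge to $\bar y$. By (i), $X_{\bar y}(K)\neq\emptyset$. Hence $E(\kappa_s)=X_{\bar y}(\kappa_s)\neq\emptyset$.\qed

\section{Proof of Theorem \ref{th:morph}}\label{sec:morph}

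Let $K$ be as in \ref{th:morph}. We first need a version of (F) with parameters.

\begin{lem}\label{lem:param}
Suppose that $K$ has characteristic $p>0$. The set $\Omega_n\subset K^n$ of families independent over $K^p$ is open, and the map
\[\Omega_n\times K^n\to\Omega_n\times K,\qquad(a,x)\mapsto(a,\varphi_a(x)),\]
is a closed embedding.
\end{lem}

\begin{proof}
The complement of the image is $\Omega_{n+1}$. So it suffices to show that the $\Omega_n$ are open and that the inverse map is continuous.

If $K$ has a finite basis $e$ over $K^p$, then $\varphi_e:K^d\to K$ is a homeomorphism. Writing $a_i=\varphi_e(\alpha_i)$, we have $\varphi_a(x)=\varphi_e(\sum x_i\alpha_i)$. Both claims follow from Cramer's rule.

If $K$ is valued, write the valuation multiplicatively and put $\|x\|=\max|x_i|$. Let $a\in\Omega_n$. By (F) and homogeneity, there is a nonzero value $c$ such that $|\varphi_a(x)|\geq c\|x\|^p$ for all $x$. The same inequality holds for $a'$ when $\|a'-a\|<c$. So $\Omega_n$ is open, and for such $a'$ we have
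\[c\|x'-x\|^p\leq\max\bigl(|\varphi_{a'}(x')-\varphi_a(x)|,\ \|a'-a\|\,\|x\|^p\bigr).\]
This gives the continuity of the inverse.
\end{proof}

The space $Y$ has a finite partition into locally closed affine subschemes, so by (T1) we may assume it affine. By (T2) we may also assume $X$ affine.

Call a pair $(Z,U)$ \emph{good} if $Z$ is an affine variety over $Y$ and $U\subset Z_\Top$ is an open set such that $U\to Y_\Top$ is a locally closed embedding. A \emph{chart} consists of a good pair, a smooth morphism of varieties $g:X'\to Z$, and a $Y$-morphism $X'\to X$. The chart \emph{covers} the image of $g_\Top^{-1}(U)$ in $X(K)$.

\begin{lem}\label{lem:charts}
Finitely many charts cover $X(K)$.
\end{lem}

\begin{proof}
Otherwise there is an ultrafilter on $X(K)$ containing none of the sets covered by a chart. Denote the corresponding ultrapowers by a star. Let $x\in X(K^*)$ be the tautological point and put $y=f(x)$.

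Consider the triples $(Z,U,z)$ where $(Z,U)$ is good and $z\in U^*\subset Z(K^*)$ lies above $y$. One such triple is $(Y,Y_\Top,y)$. Triples are stable under fibre products over $Y$. They are also stable under passing to a closed or principal open subscheme through which $z$ factors. Hence the images of the homomorphisms $z^*:\cO(Z)\to K^*$ form a directed family whose union is a field $\Lambda$, and each image is the ring $\cO(Z)$ of some triple.

We claim that $K^*/\Lambda$ is separable. We may assume that the characteristic is $p>0$. Consider a relation $b=\sum_{i=1}^na_ic_i^p$, with $a_i,b\in\Lambda$ and $c_i\in K^*$, where the $a_i$ are independent over $(K^*)^p$. It suffices to show that the $c_i$ lie in $\Lambda$. Choose a triple such that $a_i$ and $b$ come from functions on $Z$. Let $Z'\subset Z\times\Aa^n$ be defined by $b=\sum a_iT_i^p$. Let $U'\subset Z'(K)$ be the set of points above those $u\in U$ for which $a(u)\in\Omega_n$. By \ref{lem:param}, the pair $(Z',U')$ is good. By \L o\'s's theorem, $(z,c)\in U'^*$. So $c_i\in\Lambda$, as claimed.

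By generic smoothness, the image of $x^*:\cO(X)\to K^*$ lies in a smooth $\Lambda$-subalgebra $B\subset K^*$. For a triple with $\cO(Z)\subset\Lambda$ large enough, we have $B=B_0\otimes_{\cO(Z)}\Lambda$ with $B_0$ smooth over $\cO(Z)$, and $x^*$ factors through a homomorphism of $\cO(Y)$-algebras $\cO(X)\to B_0$. This gives a chart with $X'=\Spec B_0$, and a point of $X'(K^*)$ above both $x$ and $z\in U^*$. By \L o\'s's theorem, the set covered by this chart belongs to the ultrafilter. This is a contradiction.
\end{proof}

Choose such charts, indexed by $i$. By (T3), $g_i(X_i'(K))\cap U_i$ is open in $U_i$, so its image $I_i$ in $Y_\Top$ is locally closed. The $I_i$ cover the image of $f_\Top$. Suppose that $x$ is covered by the $i$-th chart. The inverse of the embedding $U_i\to Y_\Top$, followed by a local section of $g_i$ and by $X'_i\to X$, gives a continuous section of $f_\Top$ through $x$, defined near $f(x)$ in $I_i$.

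Write each $I_i$ as the intersection of an open set and a closed set. These sets generate a finite Boolean algebra whose atoms are locally closed. Let the $S_j$ be the atoms contained in $\bigcup I_i$. The atom containing $f(x)$ lies in $I_i$, so the section just constructed restricts to it.\qed

\section{Examples and complements}\label{sec:ex}

\subsection{Topologically admissible fields that are not valued}\label{ex:fields}

\noindent(a) Let $R$ be an excellent henselian local domain that is not a field. Give $K=\Frac R$ the field topology in which the nonzero ideals of $R$ form a basis of neighbourhoods of $0$ (see \cite{DWY} for this topology). Then $K$ is topologically admissible.

Indeed, the proof of \cite[3.1.4]{GGM} shows that $K$ is topologically henselian. After rescaling, one has to solve an equation $T+Q(z,T)=0$, where $Q$ has order $\geq2$ and coefficients in the maximal ideal. For $z\in R^n$ there is a unique root in the maximal ideal, and it lies in the ideal generated by the $z_i$.

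As for (F), the map $x\mapsto\sum a_i^{1/p}x_i$ embeds the $R$-module $\varphi_a^{-1}(R)$ in the integral closure of $R$ in a finite extension of $K$. So this module is finitely generated, and lies in $c^{-1}R^n$ for some $c\neq0$. Then $\varphi_a^{-1}((cd)^pR)\subset dR^n$ for all $d\neq0$, which is (F).

\medskip\noindent(b) Let $K$ be a henselian valued field of characteristic $p$ with $[K:K^p]=d<\infty$, not necessarily admissible. For a power $q$ of $p$, let $\tau_q$ be the product topology on $K$ as a finite extension of the valued field $K^q$. The $\tau_q$ form an increasing sequence of non-discrete, topologically henselian field topologies. Their supremum $\tau$ has the same properties. If $e$ is a basis of $K$ over $K^p$, then $\varphi_e:(K,\tau_q)^d\to(K,\tau_{pq})$ is a homeomorphism, so $\tau$ satisfies (F). Thus Theorem \ref{main} holds for a canonical refinement of the valuation topology, even when it fails for the valuation topology itself.

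\subsection{The role of maximal tori}\label{ex:tori}
Here and in \ref{ex:fppf}, $K$ is topologically admissible, imperfect and not discrete, and we fix $a\in K\smallsetminus K^p$.

\medskip\noindent(a) Let $U\subset\GG_a^2$ be defined by $x^p+ay^p=0$, and let $G=U\rtimes\GG_m$, where $\GG_m$ acts by scaling. Then $G^\natural=\GG_m$ is a maximal torus, so $G$ has closed images. But $(G_{\ol K})_\red\cong\GG_a\rtimes\GG_m$ has infinitely many maximal tori, so $(*)$ fails.

\medskip\noindent(b) The following generalizes \cite[7.1]{GGM}. Let $H$ be a smooth affine group acting linearly on $K^n$, and let $v\in K^n$. Let $\mathrm F$ raise the entries of vectors and matrices to the $p$-th power. The smooth group $\Gamma=\GG_a^n\rtimes H$ acts transitively on $\Aa^n$ by $(w,h)z=\mathrm F(w)+\mathrm F(h)z$. Let $G$ be the stabilizer of $a\mathrm F(v)$. We claim that \emph{$G$ has closed images if and only if $H(K)v$ is closed in $K^n$.}

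The image of $\Gamma(K)$ in $(\Gamma/G)(K)=K^n$ is $O=\mathrm F(K^n)+a\mathrm F(H(K)v)$. By \ref{lem:F}, it is closed if and only if $H(K)v$ is. Suppose it is closed, and let $X\to Y$ be a $G$-torsor. The $\Gamma$-torsor $X'=X\wedge^G\Gamma$ maps to $\Gamma/G$ by $(x,\gamma)\mapsto\gamma^{-1}G$, and $I$ and $O$ have the same preimage in $X'_\Top$. The map $X'_\Top\to Y_\Top$ is open, and its image is closed and contains $I$. Hence $I$ is closed, which proves the claim.

Take for instance $H=\GG_m$ with weights $(1,-1)$, and $v=(1,1)$. Then $G$ has closed images. It has no maximal torus, since $G(K_s)=1$ while $G_{\ol K}$ contains a conjugate of $H$.

\subsection{A counterexample for fppf forms}\label{ex:fppf}
Let $\GG_a\rtimes\GG_m$ act on $\Aa^1$ by $(x,u)z=x^p+u^pz$. Over $Y=\Aa^2$, with coordinates $(s,t)$, let $\FG$ be the stabilizer of $as^p$. It is an inner form of $\alpha_p\rtimes\GG_m$, and becomes constant over $K(a^{1/p})$. The transporter from $as^p$ to $at^p$ is a $\FG$-torsor $X$, with equation
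\[x^p+a(us-t)^p=0,\qquad u\neq0 .\]
Its rational points satisfy $x=0$ and $t=us$. So $f_\Top$ is the map $K\times K^\times\to K^2$ given by $(s,u)\mapsto(s,us)$. The image $(K^\times\times K^\times)\cup\{(0,0)\}$ is not locally closed. Nor is $f_\Top$ open onto its image, since the ratio $t/s$ takes every nonzero value arbitrarily near the origin. In particular, the partition in Theorem \ref{th:morph} cannot be avoided, even for torsors.

\subsection{Generically trivial torsors}
Bouthier, \v Cesnavi\v cius and Scavia \cite[Theorem 1.1.1]{BCS} prove the next statement for groups satisfying $(*)$, and in particular for smooth groups.

\begin{scor}\label{cor:GS}
Let $k$ be a field, $G$ an algebraic $k$-group that has a maximal torus, and $R$ a geometrically regular semilocal $k$-algebra. Every generically trivial $G$-torsor over $R$ is trivial.
\end{scor}

\begin{proof}
For smooth $G$ this is the cited theorem. Otherwise let $X$ be the torsor, $F$ the total ring of fractions of $R$, and $x\in X(F)$. Apply \ref{lem:rel} with $Y=\Spec R$. The ring $R\otimes_kk'$ is normal and $P$ is finite over it, so the image of $x$ in $P(F\otimes_kk')$ extends to $R\otimes_kk'$. This gives a point of $\cW(R)$. It lies in the closed subscheme $X/G_1$ generically, hence everywhere. Its preimage in $X$ is a $G_1$-torsor over $R$ containing $x$. Since $G_1\neq G$ and $G_1$ has a maximal torus, we conclude by noetherian induction.
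\end{proof}

\end{document}
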